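\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}

\title[Convergence of Infinite Reduced Words]{Infinite Reduced Words Converge Unless Commuting Subdiagrams Cover the Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite reduced word in a Coxeter group is said to converge if the directions of its inversions do. A conjecture of Hohlweg and Labb\'e, known in Lorentzian signature, predicts that in an irreducible group every reduced word using each generator infinitely often converges. We decide this conjecture for every Coxeter group of finite rank, by a criterion on the diagram. It is true up to rank five and false in rank six. We also prove a convergence criterion for individual words, which covers the powers of a Coxeter element, and construct a Cannon--Thurston map onto the limit roots of any word hyperbolic Coxeter group, in any signature.
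\end{abstract}

\maketitle

Let $W$ be an infinite Coxeter group with finite generating set $S$. An infinite reduced word $\xx=x_1x_2\cdots$ has inversions $\beta_k=x_1\cdots x_{k-1}\alpha_{x_k}$. Rescale these roots to have coordinate sum $1$, and let $L(\xx)$ be the set of their accumulation points. We say that $\xx$ \emph{converges} if $L(\xx)$ is a single point. The letters occurring infinitely often form the \emph{recurrent set} of $\xx$. We call $\xx$ \emph{connected} if this set is connected in the Coxeter diagram, and \emph{full} if it is all of $S$.

Speyer \cite{Speyer} proved that $ccc\cdots$ is reduced for every Coxeter element $c$ of an infinite irreducible group, so full words always exist in such a group. The asymptotics of periodic words are governed by theorems of Perron--Frobenius type; see Ringel \cite{Ringel} and Krammer \cite{Krammer}. General infinite reduced words are the first objects one must adjoin to $W$ in order to complete the weak order, and one would like to match them with the limit roots of \cite{HLR}. A disconnected word never converges. Hohlweg and Labb\'e \cite[Section 4]{HL} conjectured that every connected word does. Chen and Labb\'e \cite{CL} proved convergence when the invariant form is Lorentzian, and asked when two words have the same limit. Fu et al.\ \cite{Fu} recently studied the analogous question for dominance chains, proving convergence in rank three.

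We settle the conjecture group by group. A \emph{block} is a connected subset $A\subseteq S$ for which $W_A$ is infinite. Two blocks \emph{commute} if they are disjoint and no edge of the diagram joins them. The \emph{commutation graph} has the blocks as vertices and the commuting pairs as edges. A connected component of this graph is \emph{covering} if it has at least one edge and the union of its blocks is $S$.

\begin{theorem}\label{Main}
Let $W$ be infinite and irreducible. Every full infinite reduced word converges if and only if the commutation graph has no covering component.
\end{theorem}

\begin{maincor}\label{Cor}
Every connected infinite reduced word of a Coxeter group converges if and only if the commutation graph has no induced path on four vertices. This holds in rank at most five, and can fail in rank six.
\end{maincor}

In the right-angled case, having a covering component is the CFS condition, which characterizes the irreducible groups of quadratic divergence \cite{DT, Lev}. Even in the groups where convergence can fail, a weak recurrence condition restores it.

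\begin{theorem}\label{Recur}
Let $W$ be infinite and irreducible, and let $\xx$ be an infinite reduced word. If some subsequence of the tails $x_{k+1}x_{k+2}\cdots$ tends, letter by letter, to a full word, then $\xx$ converges.
\end{theorem}

This applies whenever every generator occurs with bounded gaps, and so to all the infinite admissible sequences of \cite{Speyer}. Our last theorem answers the question of Chen and Labb\'e in every group in which all words have limits. Write $E$ for the set of limit roots.

\begin{theorem}\label{Boundary}
Let $W$ be infinite. All infinite reduced words converge if and only if no two blocks commute. In that case:
\begin{enumerate}
\item The limit is a continuous surjection from the space of infinite reduced words to $E$.
\item Two words have the same limit if and only if they share infinitely many inversions, or all but finitely many inversions of both are roots of one irreducible affine parabolic subgroup.
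\end{enumerate}
In particular, if $W$ is word hyperbolic, there is a continuous equivariant surjection $\partial W\to E$. It identifies the two ends of each affine dihedral parabolic subgroup, and nothing else.
\end{theorem}

Such a map was constructed in Lorentzian signature by Mineyama \cite{Min1, Min2}. For hyperbolic groups without affine subgroups, the identification $\partial W\cong E$ belongs to the theory of convex cocompact reflection groups \cite{DGKLM}.

The main tool is a gap principle (Lemma~\ref{Gap}): two nearly orthogonal vectors of the imaginary cone have large pieces which are exactly orthogonal. The guiding analogy is with interval exchanges and measured foliations, where convergence corresponds to unique ergodicity. Theorem~\ref{Recur} is modeled on Masur's criterion \cite{Masur}, and our non-convergent words on the examples of Keane \cite{Keane} and of Leininger, Lenzhen and Rafi \cite{LLR}. No result from that theory is used.

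\section{Conventions and Preliminaries}

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$. Give it a symmetric form with $B(\alpha_s,\alpha_s)=2$ and $B(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$; when $m_{st}=\infty$ we allow any value $\leq-2$. The group acts by $sv=v-B(v,\alpha_s)\alpha_s$. We write $v_s$ for the coordinates of $v$ and $|v|$ for their sum, and we put $\widehat v=v/|v|$. Inequalities between vectors are coordinatewise. The inversion set $N(w)$ consists of the positive roots made negative by $w^{-1}$.

For $A\subseteq S$, let $V_A$ be the span of the corresponding simple roots. A \emph{neighbor} of $A$ is a vertex outside $A$ which is joined to $A$, and $A^\perp$ is the set of all other vertices outside $A$. If $A$ is a block, the Perron--Frobenius theorem gives $\pi\in V_A$ and $\mu\leq0$ with $\pi_s>0$ and $B(\pi,\alpha_s)=\mu\pi_s$ for $s\in A$. We call $A$ \emph{indefinite} if $\mu<0$. If $\mu=0$ we call $A$, and the conjugates of $W_A$, \emph{affine}, and write $\delta_A=\pi$. In this case $B$ is positive semidefinite on $V_A$ with radical $\mathbb R\delta_A$, and $A$ contains no smaller block. Note that a two-element block is affine only when its entry of $B$ is exactly $-2$.

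\begin{lemma}\label{PF}
Let $A$ be a block, and let $v\geq0$ satisfy $B(v,\alpha_s)=0$ for all $s\in A$. Then $v$ is supported on $A\cup A^\perp$. Its restriction to $A$ is zero if $A$ is indefinite, and is a multiple of $\delta_A$ if $A$ is affine.
\end{lemma}

\begin{proof}
We have $0=B(v,\pi)=\mu\sum_{s\in A}v_s\pi_s+\sum_{t\notin A}v_tB(\alpha_t,\pi)$, and no term is positive. So $v$ vanishes on the neighbors of $A$, and on $A$ itself if $\mu<0$. Its restriction to $A$ then lies in the radical of $V_A$.
\end{proof}

Only finitely many positive roots $\beta$ have $|\beta|$ below a given bound. The set $E$ of accumulation points of the $\widehat\beta$ is compact and consists of isotropic vectors, and $W$ acts on it by $w\cdot\xi=\widehat{w\xi}$ \cite{HLR}. Let $E_A\subseteq E$ be the corresponding set for $W_A$. Put
$$\ZZ=\{v: wv\geq0\text{ for all }w\in W\},\qquad K=\{v\geq0: B(v,\alpha_s)\leq0\text{ for all }s\in S\}.$$
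Dyer proved that $\ZZ$, the closed imaginary cone, is the convex cone spanned by $E$, and that $B(u,v)\leq0$ for all $u,v\in\ZZ$; see \cite[Proposition 3.2, Theorems 5.1 and 5.4]{Dyer} or \cite[Section 2]{DHR}. It follows that
\begin{equation}\label{Mono}
|B(y,u)|\leq|B(z,u)|\qquad\text{whenever } u,\ y,\ z-y\in\ZZ.
\end{equation}

For a reduced word $\xx$, we always write $w_k=x_1\cdots x_k$, $\beta_k=w_{k-1}\alpha_{x_k}$ and $N(\xx)=\{\beta_1,\beta_2,\ldots\}$. For any $v\in V$,
\begin{align}
w_kv&=v-\sum_{j\leq k}B(v,\alpha_{x_j})\beta_j,\label{Up}\\
w_k^{-1}v&=w_{k-1}^{-1}v-B(v,\beta_k)\alpha_{x_k}.\label{Down}
\end{align}
By \eqref{Up}, if $B(v,\alpha_s)\leq0$ for all $s$, then $wv\geq v$ for all $w$. In particular $K\subseteq\ZZ$.

Suppose that $\xx$ is infinite and that only recurrent letters occur after position $k$. The tail of $\xx$ is then a shuffle of full reduced words $\xx^A$ of the groups $W_A$, where $A$ runs over the components of the recurrent set. These components are therefore blocks, and
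\begin{equation}\label{Split}
L(\xx)=\bigsqcup_A w_k\cdot L(\xx^A).
\end{equation}
If $A$ is affine then $L(\xx^A)=\{\widehat\delta_A\}$, since limit roots are isotropic. So Theorems~\ref{Main} and~\ref{Recur} are immediate for affine groups.

\begin{lemma}\label{Limit}
Let $\xx$ be an infinite reduced word, and let $A$ be a component of its recurrent set. Suppose that $v\in\ZZ$ and $B(v,\beta_k)\geq0$ for all $k$. Then $w_k^{-1}v$ is weakly decreasing, and is supported on $A\cup A^\perp$ for large $k$. If $A$ is indefinite, its coordinates in $A$ tend to $0$. The hypothesis holds for every $v\in L(\xx)$.
\end{lemma}

\begin{proof}
By \eqref{Down}, the sequence decreases to a limit $u\geq0$. The steps $B(w_{k-1}^{-1}v,\alpha_{x_k})$ tend to $0$, so $B(u,\alpha_s)=0$ for $s\in A$, and Lemma~\ref{PF} applies to $u$. The neighbors of $A$ are not recurrent, so those coordinates are eventually constant, hence eventually zero.

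Two positive roots with $B\leq-2$ span a cone containing infinitely many roots, so they cannot both lie in a finite inversion set. Thus $B(\beta_j,\beta_k)>-2$. Dividing by $|\beta_j|$ and letting $j\to\infty$ proves the last claim.
\end{proof}

For $z\in V$, let $N(z)$ be the set of positive roots $\beta$ with $B(z,\beta)>0$. Apply to $z$ a generator $s$ with $B(z,\alpha_s)>0$, and repeat for as long as possible. We call the resulting sequence of letters a \emph{descent word} of $z$; it is a play of the numbers game. Its roots satisfy $B(z,\beta_k)>0$. If $\beta_k$ were the first negative one, then $-\beta_k$ would be an earlier $\beta_j$, which is impossible. So \emph{a descent word is reduced, and its inversions lie in $N(z)$.}

If $z\in\ZZ$, each letter lies in the support of the current vector, and that support never grows. If $z\in wK$, then $N(z)\subseteq N(w)$, so descent ends in $K$ after finitely many steps.

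\begin{lemma}\label{Signs}
Let $h$ be a linear form which is positive on the simple roots, and let $\xx$ be an infinite reduced word. Suppose that $h(wv)\geq0$ for all $w\in W$ and that $w_k^{-1}v\to0$. Then $N(v)\subseteq N(\xx)$, and $B(v,\beta_k)\geq0$ for all $k$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a root with $B(v,\gamma)>0$, and let $s_\gamma$ be its reflection. Then
$$0\leq h(w_k^{-1}s_\gamma v)=h(w_k^{-1}v)-B(v,\gamma)\,h(w_k^{-1}\gamma).$$
As $h$ is bounded away from zero on positive roots, $w_k^{-1}\gamma$ is negative for all large $k$. For positive $\gamma$ this says $\gamma\in N(\xx)$. For negative $\gamma$ it says $-\gamma\notin N(\xx)$.
\end{proof}

\section{The Cone of a Word}

In this section and the next, $S$ is an indefinite block. Fix $\rho\in K$ with $B(\rho,\alpha_s)<0$ for all $s$, and put $h(v)=-B(\rho,v)$. For a full reduced word $\xx$, define the closed convex cone
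$$F(\xx)=\{v\in V:\ h(wv)\geq0\text{ for all }w\in W,\text{ and }w_k^{-1}v\to0\}.$$

\begin{lemma}\label{Finite}
If $h(wv)\geq0$ for all $w$, and $t>0$, then $N(v+t\rho)$ is a finite subset of $N(v)$. In particular, $v+tg\rho\in WK$ for all $v\in\ZZ$ and $g\in W$.
\end{lemma}

\begin{proof}
If $\beta\in N(v+t\rho)$ then $B(v,\beta)>th(\beta)>0$. Since $h(s_\beta v)\geq0$, we also have $B(v,\beta)h(\beta)\leq h(v)$. Thus $h(\beta)^2<h(v)/t$. For the last claim, run descent on $g^{-1}v+t\rho$.
\end{proof}

\begin{prop}\label{Cone}
The cone $F(\xx)$ is spanned by $L(\xx)$; in particular it lies in $\ZZ$. The form $B$ vanishes identically on $F(\xx)$. If $v\in F(\xx)$ is nonzero, then every vector in $Wv$ has full support.
\end{prop}

\begin{proof}
Lemma~\ref{Limit} gives $L(\xx)\subseteq F(\xx)$. Conversely, let $v\in F(\xx)$ and $t>0$. By Lemmas~\ref{Finite} and~\ref{Signs}, descent gives $v+t\rho=wz$, where $B(z,\alpha_s)\leq0$ for all $s$ and $N(w)\subseteq N(\xx)$. The vector $z$ is the least element of its orbit, so $z\leq w_k^{-1}v+tw_k^{-1}\rho$ for every $k$. Hence each coordinate of $z$ has upper limit at most $0$ as $t\to0$. Since $h(z)\geq0$, we conclude that $z\to0$.

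By \eqref{Up}, the vector $v+t\rho-z$ is a nonnegative combination of distinct roots of $N(\xx)$, with coefficients tending uniformly to $0$. Any fixed finite set of these roots contributes nothing in the limit. All but finitely many $\widehat\beta_k$ lie in any given neighborhood of the compact set $L(\xx)$. So $v$ lies in the cone spanned by $L(\xx)$.

For $v,v'\in F(\xx)$, we have $B(v,v')=B(w_k^{-1}v,w_k^{-1}v')\to0$.

Finally, let $v\in F(\xx)$ be nonzero. By Lemma~\ref{Signs} and \eqref{Down}, the supports of $w_k^{-1}v$ decrease to a nonempty set $J$. If $J$ had a neighbor $s$, then a late occurrence $x_k=s$ would give $B(v,\beta_k)<0$. So $J=S$, and $v$ has full support. Given $g\in W$, choose $k$ such that $g\beta_j$ is positive for $j>k$. A reduced word for $gw_k$ followed by $x_{k+1}x_{k+2}\cdots$ is a full reduced word whose cone contains $gv$. So $gv$ has full support too.
\end{proof}

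\begin{lemma}\label{Generic}
Let $v\in\ZZ$ be isotropic, and suppose that every vector in $Wv$ has full support. Then any descent word $\xx$ of $v$ is infinite and full, and $v\in F(\xx)$.
\end{lemma}

\begin{proof}
An isotropic vector of $K$ with full support is orthogonal to every simple root, which Lemma~\ref{PF} forbids. So $\xx$ is infinite. By Lemma~\ref{Limit}, a component of its recurrent set has no neighbors, and hence equals $S$. The same lemma gives $w_k^{-1}v\to0$.
\end{proof}

We use the failure of convergence only through the following statement.

\begin{lemma}\label{Cross}
Suppose that the full word $\xx$ does not converge, and let $\epsilon>0$. There are $v^1,v^2\in F(\xx)$ and $\rho^1,\rho^2\in\mathbb R_{>0}W\rho$ such that
$$B(v^1,\rho^1)=B(v^2,\rho^2)=-1,\qquad |B(v^1,\rho^2)|\leq\epsilon,\qquad |B(v^2,\rho^1)|\leq\epsilon.$$
\end{lemma}

\begin{proof}
Take distinct $u,v^2\in L(\xx)$, and let $a\geq0$ be maximal such that $v^1=u-av^2$ lies in $F(\xx)$. Then $v^1\neq0$. For every $b>0$ we have $v^1-bv^2\notin F(\xx)$, so $h(g^{-1}v^1)<b\,h(g^{-1}v^2)$ for some $g\in W$. Put $\rho^1=\rho$ and $\rho^2=g\rho$. The four pairings are negative and, for small $b$, the cross ratio
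\begin{equation}\label{CR}
\frac{B(v^1,\rho^2)\,B(v^2,\rho^1)}{B(v^1,\rho^1)\,B(v^2,\rho^2)}
\end{equation}
is less than $\epsilon^2$. Rescale the four vectors so that both factors of the denominator are $-1$ and the two factors of the numerator are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Recur}]
Let the tails tend to the full word $\yy$ along a subsequence. Then $\yy$ is reduced and $\xx$ is full. Consider the compact sets
$$P=\{\eta\in\ZZ:|\eta|=1,\ B(\eta,\gamma)\leq0\text{ for all }\gamma\in N(\yy)\},\qquad Q=\{u\in F(\yy):|u|=1\}.$$
We claim that $B<0$ on $P\times Q$. Suppose instead that $B(\eta,u)=0$. For any root $\gamma$, the inequality $B(\eta,s_\gamma u)\leq0$ gives $B(\eta,\gamma)B(u,\gamma)\geq0$. Since $N(u)\subseteq N(\yy)$, it follows that $\eta$ is orthogonal to $N(u)$. By Proposition~\ref{Cone} and Lemma~\ref{Generic}, $N(u)$ contains the inversions of a full word. By \eqref{Down}, every prefix of that word fixes $\eta$. So every generator fixes $\eta$, contrary to Lemma~\ref{PF}. This proves the claim, and hence $C^{-1}\leq-B\leq C$ on $P\times Q$ for some $C$.

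Now take nonzero $v^1,v^2\in F(\xx)$ and $\rho^1,\rho^2\in\mathbb R_{>0}W\rho$. Along a further subsequence, the normalizations of $w_k^{-1}v^a$ and $w_k^{-1}\rho^a$ converge, for $a=1,2$. For fixed $j$ and large $k$ in the subsequence, the $j$-th inversion of $\yy$ is $w_k^{-1}\beta_{k+j}$. We have $B(v^a,\beta_m)\geq0$ for all $m$, and $B(\rho^a,\beta_m)<0$ for large $m$. So the limits lie in $Q$ (by Lemma~\ref{Limit}) and in $P$ respectively. The ratio \eqref{CR} is invariant under $W$ and under rescaling, so it is at least $C^{-4}$. By Lemma~\ref{Cross}, $\xx$ converges.
\end{proof}

\section{The Key Lemmas}

This section proves one direction of Theorem~\ref{Main}.

\begin{prop}\label{Necessary}
If some full word fails to converge, then the commutation graph has a covering component.
\end{prop}

We need three lemmas. The first turns approximate orthogonality into exact orthogonality, and the second turns orthogonality into commutation.

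\begin{lemma}\label{Gap}
There are constants $c_0,\epsilon_0>0$, and an assignment of a nonzero vector $y(z)\in WK$ to each $z\in WK$ with $B(z,z)\leq-1$, such that:
\begin{enumerate}
\item We have $z-y(z)\in\ZZ$.
\item Every vector in the orbit of $y(z)$ has a block as its support, and its nonzero coordinates are at least $c_0$.
\item If $|B(z,z')|<\epsilon_0$, then $y(z)$ and $y(z')$ are orthogonal and not proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $K$ is polyhedral, and the restriction of a vector of $K$ to a component of its support again lies in $K$. So $K$ is spanned by nonzero vectors $\kappa_1,\ldots,\kappa_r$ with connected supports. Scale them so that their nonzero coordinates are at least $1$.

Every $w\kappa_i$ has these same two properties, by induction on $\ell(w)$. Indeed, if $\ell(sw)>\ell(w)$ then $B(w\kappa_i,\alpha_s)\leq0$, so applying $s$ weakly raises the $s$-coordinate. If that coordinate was zero, its new value is $-\sum_{t\neq s}B(\alpha_s,\alpha_t)(w\kappa_i)_t$. This is at least $1$ if $s$ is a neighbor of the support, and is zero otherwise. The support of $w\kappa_i$ is a block because $B(\kappa_i,\kappa_i)\leq0$.

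Let $\lambda$ be the least nonzero value of $|B(\kappa_j,\alpha_s)|$. Since
$$|B(w\kappa_i,\kappa_j)|=\sum_s(w\kappa_i)_s\,|B(\alpha_s,\kappa_j)|,$$
every number $|B(w\kappa_i,w'\kappa_j)|$ is either zero or at least $\lambda$. Put
$$M=\max_{i,j}|B(\kappa_i,\kappa_j)|,\qquad c_0=\frac1{r\sqrt M},\qquad\epsilon_0=\min(c_0^2\lambda,\ r^{-2}).$$

Write $z=w\sum a_i\kappa_i$ with all $a_i\geq0$. As $B(z,z)\leq-1$, there are $i$ and $j$ with $a_i\geq a_j$ and $a_ia_j|B(\kappa_i,\kappa_j)|\geq r^{-2}$. Then $a_i\geq c_0$. Define $y(z)=a_iw\kappa_i$. Properties (1) and (2) hold, and moreover $|B(y(z),z)|\geq r^{-2}$.

For (3), abbreviate $y=y(z)$ and $y'=y(z')$. By \eqref{Mono}, $|B(y,y')|\leq|B(z,z')|<c_0^2\lambda$, so $B(y,y')=0$. If the two vectors were proportional, we could assume $y'=ty$ with $t\geq1$. Then
$$r^{-2}\leq|B(y,z)|\leq|B(y',z)|\leq|B(z',z)|<\epsilon_0,$$
a contradiction.
\end{proof}

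\begin{lemma}\label{Commute}
Let $y\in K$ and $y'\in\ZZ$ be orthogonal and not proportional. If their supports $A$ and $A'$ are blocks, then $A$ and $A'$ commute.
\end{lemma}

\begin{proof}
No term of $\sum_sy'_sB(y,\alpha_s)=0$ is positive, so $B(y,\alpha_s)=0$ for $s\in A'$. Apply Lemma~\ref{PF} to $y$ and $A'$. As $A$ is connected, either $A\subseteq(A')^\perp$, or $A'$ is affine and $y$ is a multiple of $\delta_{A'}$. In the second case, $B(y',y')\leq0$ would make $y'$ a multiple of $\delta_{A'}$ as well.
\end{proof}

\begin{lemma}\label{Neighbor}
Let $\CC$ be a component of the commutation graph, and let $U$ be the union of its blocks. A neighbor of $U$ is a neighbor of every block of $\CC$.
\end{lemma}

\begin{proof}
If a neighbor $s$ of $U$ violated this, there would be commuting $A,A'\in\CC$ such that $s$ is a neighbor of $A$ but not of $A'$. Then $A\cup\{s\}$ is a block commuting with $A'$, so $s\in U$, which is absurd.
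\end{proof}

\begin{proof}[Proof of Proposition~\ref{Necessary}]
Apply Lemma~\ref{Cross} with $\epsilon=\epsilon_0/3$. Put
$$z_k=2^kv^a+2^{-k}\rho^a,\qquad\text{where }a\in\{1,2\}\text{ and }a\equiv k\pmod2.$$
By Lemma~\ref{Finite}, $z_k\in WK$. Since $B$ vanishes on $F(\xx)$, we have $B(z_k,z_k)\leq-2$ and
$$|B(z_k,z_{k+1})|\leq\tfrac52\epsilon+2^{-2k-1}|B(\rho^1,\rho^2)|.$$
The right side is less than $\epsilon_0$ for all $k\geq m$, say. Set $y_k=y(z_k)$.

We construct $g_k\in W$, for $k\geq m$, with $g_k^{-1}y_k\in K$. Let $A_k$ denote the support of $g_k^{-1}y_k$. Choose any suitable $g_m$. Given $g_k$, Lemmas~\ref{Gap} and~\ref{Commute} show that the support $D_k$ of $g_k^{-1}y_{k+1}$ is a block commuting with $A_k$. Descent carries $g_k^{-1}y_{k+1}$ into $K$ using only letters of $D_k$. This gives $g_{k+1}\in g_kW_{D_k}$, with $A_{k+1}\subseteq D_k$.

All the $A_k$ and $D_k$ lie in one component $\CC$ of the commutation graph, and $\CC$ has an edge. Let $U$ be the union of its blocks, so that $g_k\in g_mW_U$. Suppose that $U\neq S$, and let $s$ be a neighbor of $U$. The group $W_U$ does not change $s$-coordinates, so the number $b=(g_k^{-1}v^1)_s$ does not depend on $k$. It is positive by Proposition~\ref{Cone}. By Lemma~\ref{Neighbor}, $s$ is a neighbor of $A_k$, so $|B(g_k^{-1}y_k,\alpha_s)|\geq c_0$. For odd $k\geq m$, inequality \eqref{Mono} now gives
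$$2^{-k}=|B(z_k,v^1)|\geq|B(y_k,v^1)|=\sum_t(g_k^{-1}v^1)_t\,|B(g_k^{-1}y_k,\alpha_t)|\geq bc_0.$$
This is false for large $k$. Hence $U=S$.
\end{proof}

\section{Words that Do Not Converge}

We begin with an example of the smallest possible rank. Let the diagram be a path $s_1,\ldots,s_6$, with $B(\alpha_i,\alpha_{i+1})=-2$. Put $p_n=(s_1s_2)^ns_3$ and $q_n=(s_6s_5)^ns_4$. For positive integers $n_j$, the word
$$\xx=p_{n_1}\,q_{n_2}\,p_{n_3}\,q_{n_4}\cdots$$
is full. It is reduced, because the group is right-angled and any two equal letters are separated by a letter that does not commute with them.

Let $\delta=\alpha_1+\alpha_2$ and $\delta'=\alpha_5+\alpha_6$. The last inversion of $p_n$ is $\gamma_n=\alpha_3+2n\alpha_1+2n^2\delta$, and
$$p_n\delta=\delta+2\gamma_n,\qquad p_n\delta'=\delta'.$$
So, for fixed $w$, both $w\gamma_n$ and $wp_n\delta$ approach the direction of $w\delta$ as $n\to\infty$. The same holds for $q_n$, with $\delta$ and $\delta'$ exchanged. Choose the $n_j$ one at a time, so that the errors at step $j$ are less than $10^{-j}$ in the $\ell^1$ norm. Then the normalized images of $\delta$ and $\delta'$ converge to distinct points, and both lie in $L(\xx)$.

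In general, we imitate this by moving two limit roots in turn. A \emph{pivot} of an ordered pair of commuting blocks replaces one entry by a different block, which commutes with the entry kept but not with the entry replaced. Pivots are reversible, so they divide the pairs into classes. The next lemma is a case of Gallai's theory of implication classes \cite{Gallai}, and we include its short proof.

\begin{lemma}\label{Gallai}
Let $W$ be irreducible, and let $\CC$ be a covering component. Then the complement of the graph $\CC$ is connected. There is a pivot class $\PP$ such that every block of $\CC$ is the replaced entry of some pivot in $\PP$.
\end{lemma}

\begin{proof}
If $\CC$ split into two nonempty parts, with every block of one commuting with every block of the other, then the two unions would disconnect the diagram. This is the first claim.

A \emph{module} is a subset of $\CC$ such that each block of $\CC$ outside it commutes with all of its members or with none. The union of two intersecting modules is a module. The set of entries of a pivot class is a module, since a block commuting with exactly one entry of a pair can be pivoted into that pair.

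Let $\mathcal M$ be a maximal proper module. Choose commuting blocks $A\in\mathcal M$ and $A'\notin\mathcal M$. Let $\PP$ be the class of $(A,A')$, and let $\mathcal M'$ be its set of entries. By maximality, $\mathcal M\cup\mathcal M'=\CC$. A block of $\CC$ outside $\mathcal M'$ thus lies in $\mathcal M$, so it commutes with $A'$, and hence with all of $\mathcal M'$. By the first claim there is no such block, so $\mathcal M'=\CC$. An entry which is never replaced would occur in every pair of $\PP$. It would then commute with all other blocks of $\CC$, again contradicting the first claim.
\end{proof}

We use two theorems of Dyer, Hohlweg and Ripoll \cite[Theorem 3.1 and Section 6]{DHR}: \emph{if $D$ is an indefinite block with at least three elements, then every $W_D$-orbit in $E_D$ is dense, and every nonempty open subset of $E_D$ spans $V_D$.}

\begin{proof}[End of the proof of Theorem~\ref{Main}]
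Suppose that there is a covering component $\CC$. Then $S$ properly contains a block, so it is indefinite. Take $\PP$ as in Lemma~\ref{Gallai}, and let $X$ be the closure in $E\times E$ of the union of the sets
$$w\cdot(E_A\times E_{A'}),\qquad w\in W,\quad(A,A')\in\PP.$$
The two entries of any point of $X$ are orthogonal.

We claim that a linear form $f$ which vanishes on both entries of every point of a nonempty open set $O\subseteq X$ must be zero. Call a triple $(w,A,A')$, with $(A,A')\in\PP$, \emph{present} if $w\cdot(\xi,\xi')\in O$ for some $\xi\in E_A$ and $\xi'\in E_{A'}$. At least one triple is present.

Consider a present triple and a pivot from $(A,A')$ to $(A,A'')$; pivots of the first entry are treated in the same way. The set $D=A'\cup A''$ is a block commuting with $A$. It properly contains a block, so it is indefinite and has at least three elements. The group $W_D$ fixes $\xi$ and has dense orbits in $E_D$, so $w\cdot(\{\xi\}\times E_D)\subseteq X$. The points $\zeta\in E_D$ with $w\cdot(\xi,\zeta)\in O$ therefore form a nonempty open set. This set spans $V_D$, so $f\circ w$ vanishes on $V_D$. It also meets $u\cdot E_{A''}$ for some $u\in W_D$, so $(wu,A,A'')$ is present. Moreover $f\circ wu=f\circ w$, because $uv-v\in V_D$ for all $v\in V$.

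Thus we can carry out any sequence of pivots through present triples without changing the form $f\circ w$, and this form vanishes on the span of every replaced block. These blocks cover $S$, so $f=0$, as claimed.

For each $g\in W$ and $s\in S$, the closed set $\{(\xi,\xi')\in X:(g\xi)_s=(g\xi')_s=0\}$ is therefore nowhere dense. The condition $\xi\neq\xi'$ defines a nonempty open subset of $X$. By Baire's theorem, this subset contains a point $(\xi,\xi')$ lying in none of these closed sets. Then $v=\xi+\xi'$ satisfies the hypotheses of Lemma~\ref{Generic}, so it has a full descent word $\xx$ with $w_k^{-1}v\to0$. Since $0\leq w_k^{-1}\xi\leq w_k^{-1}v$, and likewise for $\xi'$, both $\xi$ and $\xi'$ lie in $F(\xx)$. By Proposition~\ref{Cone}, $\xx$ does not converge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Let $A_1,A_2,A_3,A_4$ be an induced path. Consecutive terms of the list $A_2,A_4,A_1,A_3$ do not commute, so the union $I$ of the four blocks is connected. By Theorem~\ref{Main}, some full word of $W_I$ fails to converge.

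Conversely, suppose that a connected word with recurrent set $I$ fails to converge. By \eqref{Split} and Theorem~\ref{Main}, the commutation graph of $W_I$ has a covering component. Its complement is connected, by Lemma~\ref{Gallai}. A connected graph with at least two vertices and connected complement contains an induced path on four vertices \cite{Seinsche}.

Finally, in an induced path, $A_2$ and $A_3$ are commuting sets of size at least two. If $|I|\leq5$, then the connected set $I$ consists of them and one common neighbor. That neighbor lies in neither $A_1$ nor $A_4$, a contradiction. The example above has rank six.
\end{proof}

\textbf{Remark:} Take $d$ copies of the diagram on $s_1,s_2,s_3$, and join the copies of $s_3$ in a path by edges labeled $\infty$. The construction in the example then gives a full word with $d$ linearly independent limit points. We have not determined the largest possible dimension of $F(\xx)$ for a given diagram.

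\section{The Boundary Map}

It remains to prove Theorem~\ref{Boundary}. If two blocks commute, a shuffle of infinite reduced words in them fails to converge, by \eqref{Split}. Assume from now on that no two blocks commute. Then every infinite reduced word is connected, and it converges by Corollary~\ref{Cor}. Write $\xi(\xx)$ for its limit. Call a point $g\cdot\widehat\delta_A$, with $A$ affine, a \emph{cusp}.

\begin{lemma}\label{Transverse}
Orthogonal limit roots are equal. If $\xi\in E$ is not a cusp, then any descent word of $\xi$ is infinite and converges to $\xi$.
\end{lemma}

\begin{proof}
The support of a nonzero vector of $\ZZ$ has no component $J$ with $W_J$ finite, as the longest element of $W_J$ would produce a negative coordinate. So the support is a single block.

Let $\xi,\xi'\in E$ be orthogonal, possibly equal, and run descent on the isotropic vector $z=\xi+\xi'$. Suppose that it stops at $g^{-1}z\in K$, with support $A$. Isotropy gives $B(g^{-1}z,\alpha_s)=0$ for $s\in A$, so $A$ is affine by Lemma~\ref{PF}. Both $g^{-1}\xi$ and $g^{-1}\xi'$ are isotropic vectors of $V_A$. Hence $\xi=\xi'$ is a cusp.

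Otherwise we obtain an infinite word $\xx$, whose recurrent set is a block $A$. For large $k$, the support of $w_k^{-1}z$ is connected, contains $A$, and lies in $A\cup A^\perp$ by Lemma~\ref{Limit}. So it equals $A$. The block $A$ is not affine, since descent would stop at a multiple of $\delta_A$. By Lemma~\ref{Limit}, $w_j^{-1}z\to0$. Thus $w_k^{-1}\xi$ and $w_k^{-1}\xi'$ lie in the cone $F$ of the tail of $\xx$, computed in $W_A$. By Proposition~\ref{Cone}, $\xi=\xi'=\xi(\xx)$.
\end{proof}

We now prove (1). As in the proof of Proposition~\ref{Cone}, any $g\in W$ turns $\xx$ into a reduced word with the same tail and with limit $g\cdot\xi(\xx)$. So every cusp is a limit, and Lemma~\ref{Transverse} gives surjectivity. Suppose that $\xx^n\to\xx$ letter by letter, and let $\xi'$ be a subsequential limit of $\xi(\xx^n)$. Each inversion $\beta_k$ of $\xx$ is an inversion of $\xx^n$ for large $n$, so $B(\xi',\beta_k)\geq0$ by Lemma~\ref{Limit}. Hence $B(\xi',\xi(\xx))\geq0$. Both vectors lie in $\ZZ$, so they are orthogonal, and therefore equal. This is continuity.

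Each condition in (2) clearly forces equal limits. For the converse, let $\xi=\xi(\xx)$, and let $A$ be the recurrent set of $\xx$.

\textbf{Case 1: $A$ is indefinite.} Then $w_k^{-1}\xi\to0$, by Proposition~\ref{Cone} applied to a tail. The orbit of a nonzero vector of $K$ stays away from $0$, so $\xi$ is not a cusp. Lemma~\ref{Signs}, with $h(v)=|v|$, gives $N(\xi)\subseteq N(\xx)$. The set $N(\xi)$ depends only on $\xi$, and it contains the inversions of an infinite descent word of $\xi$.

\textbf{Case 2: $A$ is affine.} Then $\xi=g\cdot\widehat\delta_A$ is a cusp, where $g=w_k$ for large $k$, and almost all inversions of $\xx$ are roots of $gW_Ag^{-1}$. Suppose also that $\xi=g'\cdot\widehat\delta_{A'}$, and put $u=g^{-1}g'$. Both $\delta_{A'}$ and $u\delta_{A'}$ lie in $K$, so each is the least element of their common orbit. Hence $A=A'$ and $u\delta_A=\delta_A$. By \eqref{Up}, $u\in W_A\times W_{A^\perp}$. So $\xi$ determines the coset $gW_{A\cup A^\perp}$ and the subgroup $gW_Ag^{-1}$. This proves (2).

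Finally, let $W$ be word hyperbolic. It contains no copy of $\mathbb Z^2$, so no two blocks commute and every affine block has two elements. Infinite reduced words are the geodesic rays from the identity, and $\partial W$ is a quotient of the compact space of such rays. If $\xx$ and $\xx'$ have the same endpoint, then $\ell(w_k^{-1}w'_k)$ is bounded. This length is the size of the symmetric difference of $N(w_k)$ and $N(w'_k)$, so the two words share infinitely many inversions. The limit map therefore descends to a continuous equivariant surjection $\partial W\to E$.

Suppose that $\xx$ and $\xx'$ have the same limit $\xi$. In Case 1, every prefix $u$ of a descent word of $\xi$ satisfies $N(u)\subseteq N(w_k)\cap N(w'_k)$ for large $k$. The Gromov product of $w_k$ and $w'_k$ is the size of this intersection, so it tends to infinity and the endpoints agree. In Case 2, both rays eventually lie in $gW_{A\cup A^\perp}$. As $W_{A^\perp}$ is finite, they end at ends of the line $gW_A$, and both of these ends map to $\xi$. This completes the proof of Theorem~\ref{Boundary}. \qed

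\end{document}
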